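\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{A polynomial bound on the order of $q$-tight $(k,\ell)$-stable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $(k,\ell)$-stable if deleting any $k$ vertices lowers its independence number by at most $\ell$. Such a graph on $n$ vertices is $q$-tight if its independence number is $\lfloor (n-k+1)/2\rfloor+\ell-q$. Liu, Song and Wang [J. Graph Theory, 110 (2025) 193--199] showed that then $n\le k-3\ell-3+2^{3(\ell+2q+4)^2}$, provided that $k\ge 3\ell+3$. We prove that $n\le k-2\ell-3+(\ell+1)(2q+3)^5$ in the optimal range $k\ge 2\ell+3$. The main step is a polynomial bound in Lov\'asz's finite basis theorem: a connected $\alpha$-critical graph with deficiency $d$ and minimum degree at least three has at most $d^5$ vertices, where the previous bound was $2^{3d^2}$. We also construct $(k,0)$-stable graphs with independence number $n/2-O(n^{1-1/\lfloor k^2/4\rfloor})$, and $\alpha$-critical graphs with $\Omega(d^{2.18})$ vertices of degree three.
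\end{abstract}

\section{Introduction}

We work with finite simple graphs. For a graph $G$, we write $\alpha(G)$ for its independence number and $\deg(v)$ for the degree of a vertex $v$. Open and closed neighborhoods of vertices and of vertex sets are denoted by $N(\cdot)$ and $N[\cdot]$. Let $k>\ell\ge0$ be integers. A graph $G$ with at least $k$ vertices is \emph{$(k,\ell)$-stable} if $\alpha(G-S)\ge\alpha(G)-\ell$ for all sets $S$ of $k$ vertices, and hence also for all smaller sets. Dong and Wu~\cite{DW} introduced this notion in connection with the Erd\H{o}s--Rogers function and proved the following bound.

\begin{theorem}[\cite{DW}]\label{thm:DW}
If $G$ is a $(k,\ell)$-stable graph on $n$ vertices, then $\alpha(G)\le\left\lfloor\frac{n-k+1}{2}\right\rfloor+\ell$.
\end{theorem}

Such a graph is \emph{$q$-tight} if $\alpha(G)$ falls short of this bound by exactly $q$, and \emph{tight} if $q=0$. The case $q=\ell=0$ is well understood. Dong and Luo~\cite{DL} showed that a tight $(k,0)$-stable graph with $k\ge3$ has at most $k+6$ vertices. Liu, Song and Wang~\cite{LSW} showed that it is complete when $k\ge24$, and Xu, Yang and Guan~\cite{XYG} recently lowered this threshold to $k\ge5$. For general $q$ and $\ell$, the best bounds we are aware of are the following.

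\begin{theorem}[\cite{LSW}]\label{thm:LSW}
Let $G$ be a $q$-tight $(k,\ell)$-stable graph on $n$ vertices.
\begin{enumerate}[(i)]
\item If $k\ge3\ell+3$, then $n\le k-3\ell-3+2^{3(\ell+2q+4)^2}$. For $\ell=0$ the exponent can be lowered to $3(2q+3)^2$.
\item If $k\ge2\ell+3$, then $n\le(q+1)(\ell+1)(k+2q-2\ell-1)^2\,2^{6(k-2\ell+2q)^2}$.
\end{enumerate}
\end{theorem}

Our main result replaces these estimates by a single one that is linear in $k$ and $\ell$ and polynomial in $q$.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Let $k,\ell,q$ be nonnegative integers with $k\ge2\ell+3$. If $G$ is a $q$-tight $(k,\ell)$-stable graph, then
\[|V(G)|\le k-2\ell-3+(\ell+1)(2q+3)^5.\]
\end{restatable}

The range of $k$ cannot be enlarged, since all long odd cycles are tight $(2\ell+2,\ell)$-stable~\cite{LSW}. Every $(k,\ell)$-stable graph is $q$-tight for some $q\ge0$, so solving for $q$ gives the next statement.

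\begin{corollary}\label{cor:gap}
If $k\ge2\ell+3$ and $G$ is a $(k,\ell)$-stable graph on $n$ vertices, then
\[\alpha(G)\le\frac{n-k+4}{2}+\ell-\frac12\left(\frac{n-k+2\ell+3}{\ell+1}\right)^{1/5}.\]
\end{corollary}

For fixed $k$ and $\ell$, the gap $n/2-\alpha(G)$ is therefore $\Omega(n^{1/5})$, whereas Theorem~\ref{thm:LSW} gives $\Omega(\sqrt{\log n})$. Liu, Song and Wang asked whether the gap is $\Omega(\sqrt n)$ when $k\ge3\ell+3$. We do not settle that question.

A graph $G$ is \emph{$\alpha$-critical} if deleting any edge increases its independence number. The \emph{deficiency} of a graph $G$ is $d(G)=|V(G)|-2\alpha(G)$. The exponential terms in Theorem~\ref{thm:LSW} come from the finite basis theorem of Lov\'asz~\cite{Lov78,Lov19}: a connected $\alpha$-critical graph with deficiency $d$ and minimum degree at least three has at most $2^{3d^2}$ vertices. (See~\cite{DFJ} for another proof of finiteness.) Without the degree assumption, it is deduced in~\cite{LSW} that for $d\ge2$ at most $(d-1)2^{3d^2}$ vertices have degree at least three. We make both bounds polynomial.

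\begin{restatable}{theorem}{critthm}\label{thm:critical}
Let $G$ be an $\alpha$-critical graph with deficiency $d$ and no isolated vertices. Then at most $d^5$ vertices of $G$ have degree at least three.
\end{restatable}

The proof is linear-algebraic and draws on earlier ideas. Studying $\alpha$-critical graphs through generic vectors in dimension $d$, and counting dimensions in tensor powers, is due to Lov\'asz~\cite{Lov77,Lov78}. So is the comparison of the three independent sets that witness the criticality of three edges at a vertex. Multiplying two linear representations, one for each side of a cut, is an idea from the cut-covering lemma of Kratsch and Wahlstr\"om~\cite{KW}. The new ingredient is the pair of determinants in Lemma~\ref{lem:two}.

We complement the upper bounds with two constructions. Dong and Wu~\cite{DW} found $(3,0)$-stable graphs with gap $O(\sqrt n)$, so the exponent $5$ in Theorem~\ref{thm:main} cannot be lowered below $2$. For every fixed $k$, Alon~\cite{Alon} found $(k,0)$-stable graphs with gap $O(n/\sqrt{\log n})$. We save a power of $n$ for every $k$.

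\begin{theorem}\label{thm:simplex}
Let $k\ge3$ and $r=\lfloor k^2/4\rfloor$. For infinitely many $n$, there is a $(k,0)$-stable graph $G$ on $n$ vertices with $\alpha(G)\ge n/2-O_k(n^{1-1/r})$.
\end{theorem}

For Theorem~\ref{thm:critical}, an example of Sur\'anyi~\cite{Sur} has $\Omega(d^2)$ vertices of degree at least three. We show that the true order of growth is larger than quadratic. Note that $\log_3 11>2.18$.

\begin{theorem}\label{thm:superquadratic}
For every integer $h\ge1$, there is a connected $\alpha$-critical graph with deficiency $d=2\cdot3^h$ that has at least $11^h=(d/2)^{\log_3 11}$ vertices of degree three.
\end{theorem}

Section~\ref{sec:prelim} sets up the linear algebra. Theorem~\ref{thm:critical} is proved in Section~\ref{sec:critical} and Theorem~\ref{thm:main} in Section~\ref{sec:main}. The two constructions are in Section~\ref{sec:constructions}, and Section~\ref{sec:remarks} discusses what remains open.

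\section{Preliminaries}\label{sec:prelim}

Throughout this section and the next, $G=(V,E)$ is an $\alpha$-critical graph with deficiency $d$ and no isolated vertices. The first observation is standard.

\begin{observation}\label{obs:witness}
For every $a\in V$ and $v\in N(a)$, there is a maximum independent set $J_{a,v}$ with $J_{a,v}\cap N[a]=\{v\}$. Moreover, every vertex of degree one lies in a component isomorphic to $K_2$.
\end{observation}

\begin{proof}
The graph $G-av$ has an independent set of size $\alpha(G)+1$, and this set contains both $a$ and $v$. Removing $a$ from it gives $J_{a,v}$. Now let $u$ be a vertex whose only neighbor is $a$. If $a$ had a neighbor $v\ne u$, then $J_{a,v}\cup\{u\}$ would be an independent set of size $\alpha(G)+1$.
\end{proof}

Fix the sets $J_{a,v}$. Assign algebraically independent real numbers to the edges of $G$, and let $A$ be the resulting symmetric weighted adjacency matrix. We write $A[X,Y]$ for its submatrix with rows $X$ and columns $Y$. We regard vectors in $\R^V$ as functions on $V$, and $\one_v$ is the indicator function of the vertex $v$. A function is \emph{supported on} $X$ if it vanishes outside $X$.

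\begin{lemma}\label{lem:solve}
Let $I$ and $J$ be maximum independent sets, and let $\phi\in\R^V$ vanish on $I\cap J$. Then there is a unique $g\in\R^V$ supported on $J\setminus I$ such that $Ag=\phi$ on $I$.
\end{lemma}

\begin{proof}
Every $X\subseteq J\setminus I$ has at least $|X|$ neighbors in $I$, since $(I\setminus N(X))\cup X$ is independent. These neighbors lie in $I\setminus J$. By Hall's theorem, there is a perfect matching between $J\setminus I$ and $I\setminus J$. The nonzero entries of $A[I\setminus J,J\setminus I]$ are weights of distinct edges, so this matrix is invertible. Hence there is a unique $g$ supported on $J\setminus I$ with $Ag=\phi$ on $I\setminus J$. Since $J$ is independent, we also have $Ag=0=\phi$ on $I\cap J$.
\end{proof}

For a maximum independent set $I$, define
\[W_I=\{f\in\R^V:\ f\text{ and }Af\text{ both vanish on }I\}.\]
For $a\in I$ and $v\in N(a)$, we have $a\notin J_{a,v}$. Lemma~\ref{lem:solve} therefore gives a function $g_{a,v}$ supported on $J_{a,v}\setminus I$ with
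\[Ag_{a,v}=\one_a\quad\text{on }I.\]
The functions $g_{a,v}$ always refer to the maximum independent set named $I$.

\begin{lemma}\label{lem:basic}
Let $I$ be a maximum independent set.
\begin{enumerate}[(i)]
\item For $a\in I$ and $v\in N(a)$, we have $g_{a,v}(v)=1/A_{av}$. The function $g_{a,v}$ vanishes on $N(a)\setminus\{v\}$, and on $N(b)$ for every $b\in J_{a,v}$.
\item We have $\dim W_I=d$, and $g_{a,v}-g_{a,u}\in W_I$ for all $a\in I$ and $u,v\in N(a)$.
\item If $S\subseteq I$ contains a vertex of degree at least two, then $|N(S)|>|S|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vanishing statements in (i) hold because $J_{a,v}$ is independent and meets $N(a)$ only in $v$. The equation $(Ag_{a,v})(a)=1$ then gives the value at $v$.

The functions $g_{a,v}$ show that the image of $A[I,V\setminus I]$ contains every unit vector of $\R^I$. So this matrix has rank $|I|$, and its kernel has dimension $|V|-2|I|=d$. This kernel is identified with $W_I$. The second statement of (ii) follows from the definitions.

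For (iii), let $a\in S$ have distinct neighbors $u$ and $v$. The rows of $A[I,V\setminus I]$ are independent, so $A[S,N(S)]$ has rank $|S|$. The restriction of $g_{a,v}-g_{a,u}$ to $N(S)$ is a nonzero vector in its kernel.
\end{proof}

Part (iii) is a special case of a result of Sur\'anyi~\cite{Sur}. The next lemma is due to Lov\'asz. We include a proof in the present notation.

\begin{lemma}[\cite{Lov77,Lov78}]\label{lem:cover-edges}
If $I$ is a maximum independent set, then $G-I$ has at most $\binom{d+1}{2}$ edges.
\end{lemma}

\begin{proof}
Let $uv$ be an edge of $G-I$, and let $J=J_{u,v}$. The function $A\one_u$ vanishes on $I\cap J$. By Lemma~\ref{lem:solve}, there is a function $g$ supported on $J\setminus I$ such that $f=\one_u-g$ belongs to $W_I$. We have $f(u)=1$. Also $f(v)\ne0$. Otherwise $f$ would be supported on the maximum independent set $(J\setminus\{v\})\cup\{u\}$, and the uniqueness in Lemma~\ref{lem:solve} would give $f=0$.

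Since $uv$ is the only edge inside $J\cup\{u\}$, the function $xy\mapsto f(x)f(y)$ on $E(G-I)$ is nonzero exactly at $uv$. The functions obtained from the different edges $uv$ are thus linearly independent. They lie in the span of the $\binom{d+1}{2}$ functions $xy\mapsto f_i(x)f_j(y)+f_j(x)f_i(y)$ with $i\le j$, where $f_1,\dots,f_d$ is a basis of $W_I$.
\end{proof}

\section{Proof of Theorem~\ref{thm:critical}}\label{sec:critical}

The following lemma is the heart of the paper. It shows that two maximum independent sets differ in only $O(d^4)$ vertices of degree at least three.

\begin{lemma}\label{lem:two}
If $I$ and $L$ are maximum independent sets, then
\[\sum_{a\in I\setminus L}\binom{\deg(a)-1}{2}\le\binom d2\binom{d+1}{2}.\]
\end{lemma}

\begin{proof}
Order $V$ linearly, and fix a neighbor $a^*$ of each $a\in I\setminus L$. Let $\mathcal T$ be the set of triples $(a,v_1,v_2)$ with $a\in I\setminus L$, $v_1,v_2\in N(a)\setminus\{a^*\}$ and $v_1<v_2$. The sum in the statement equals $|\mathcal T|$.

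Let $\mathcal P$ be the span of the functions $(x,y)\mapsto f(x)f'(y)-f'(x)f(y)$ on $V^2$ with $f,f'\in W_I$. Let $\mathcal Q$ be the span of the functions $b\mapsto f(b)f'(b)$ on $V$ with $f,f'\in W_L$. By Lemma~\ref{lem:basic}(ii),
\[\dim\mathcal P\le\binom d2\qquad\text{and}\qquad\dim\mathcal Q\le\binom{d+1}2.\]
Fix $\tau=(a,v_1,v_2)\in\mathcal T$ and put $v_0=a^*$. For $i\in\{0,1,2\}$, write $J_i=J_{a,v_i}$, $g_i=g_{a,v_i}$ and $w_i=A_{av_i}$. We associate with $\tau$ one member of $\mathcal P$ and one member of $\mathcal Q$.

For $i\in\{0,1,2\}$ and $j\in\{1,2\}$, let $c_{ij}=1/w_i$ if $i=j$, and let $c_{ij}=0$ otherwise. The function $\phi=\one_{v_j}-c_{ij}A\one_a$ is supported on $N(a)$ and vanishes at $v_i$. Hence it vanishes on $J_i$. Apply Lemma~\ref{lem:solve} to $L$, $J_i$ and $\phi$, and add $c_{ij}\one_a$ to the solution. Since $a\notin L\cup J_i$, the resulting function $h_{ij}$ satisfies
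\begin{equation}\label{eq:h}
h_{ij}\text{ is supported on }(J_i\cup\{a\})\setminus L,\qquad h_{ij}(a)=c_{ij},\qquad Ah_{ij}=\one_{v_j}\text{ on }L.
\end{equation}
In particular, $h_{ij}-h_{0j}\in W_L$. Define
\[
P_\tau(x,y)=\det\begin{pmatrix}1&g_0(x)&g_0(y)\\1&g_1(x)&g_1(y)\\1&g_2(x)&g_2(y)\end{pmatrix},
\qquad
Q_\tau(b)=\det\begin{pmatrix}1&h_{01}(b)&h_{02}(b)\\1&h_{11}(b)&h_{12}(b)\\1&h_{21}(b)&h_{22}(b)\end{pmatrix}.
\]
Subtracting the first row from the other two shows that $P_\tau\in\mathcal P$ and $Q_\tau\in\mathcal Q$.

We claim that for all $(b,x,y)\in\mathcal T$,
\begin{equation}\label{eq:diagonal}
Q_\tau(b)P_\tau(x,y)\ne0\quad\text{if and only if}\quad(b,x,y)=\tau.
\end{equation}
Suppose first that $b=a$. By \eqref{eq:h} and Lemma~\ref{lem:basic}(i), we have $Q_\tau(a)=P_\tau(v_1,v_2)=1/(w_1w_2)$. If $(x,y)\ne(v_1,v_2)$, then $x$ or $y$ lies in $N(a)\setminus\{v_0,v_1,v_2\}$. The matrix defining $P_\tau(x,y)$ then has a zero column.

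Suppose next that $b\ne a$. If $b\in J_i$, then $g_i(x)=g_i(y)=0$ by Lemma~\ref{lem:basic}(i). If $b\notin J_i$, then $h_{i1}(b)=h_{i2}(b)=0$ by \eqref{eq:h}. One of these alternatives holds for at least two of the three indices $i$. So one of the two matrices has two rows equal to $(1,0,0)$. This proves \eqref{eq:diagonal}.

By \eqref{eq:diagonal}, the functions $(b,x,y)\mapsto Q_\tau(b)P_\tau(x,y)$ with $\tau\in\mathcal T$ are linearly independent. They all lie in $\mathcal Q\otimes\mathcal P$, so $|\mathcal T|\le\dim\mathcal P\cdot\dim\mathcal Q$.
\end{proof}

To pass from $I\setminus L$ to all of $I$, we show that $3d/2$ choices of $L$ are enough.

\begin{lemma}\label{lem:one}
If $I$ is a maximum independent set, then
\[\sum_{a\in I}\binom{\deg(a)-1}{2}\le\frac38(d^5-d^3).\]
\end{lemma}

\begin{proof}
We choose vertices $a_1,a_2,\dots$ greedily. At step $s$, pick a vertex $a_s\in I$ of degree at least three that lies in every set recorded so far. Pick distinct neighbors $v_{s,0},v_{s,1},v_{s,2}$ of $a_s$, and record the three sets $J_{a_s,v_{s,i}}$. These sets miss $a_s$, so no vertex is picked twice. The process stops when no vertex can be picked, say after $t$ steps. At that point, each vertex of $I$ of degree at least three is missed by one of the $3t$ recorded sets.

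For $1\le s\le t$ and $i\in\{1,2\}$, let $f_{s,i}=g_{a_s,v_{s,i}}-g_{a_s,v_{s,0}}\in W_I$. By Lemma~\ref{lem:basic}(i), this function vanishes on $N(a_{s'})$ for all $s'>s$. Also, for $j\in\{1,2\}$, we have $f_{s,i}(v_{s,j})\ne0$ exactly when $j=i$. So the $2t\times2t$ matrix with entries $f_{s,i}(v_{s',j})$ is triangular with nonzero diagonal, and $2t\le\dim W_I=d$.

Now apply Lemma~\ref{lem:two} with each recorded set in the role of $L$. Vertices of degree one or two contribute nothing to the sum, so it is at most $\frac{3d}{2}\binom d2\binom{d+1}2=\frac38(d^5-d^3)$.
\end{proof}

A degree count now completes the proof of Theorem~\ref{thm:critical}.

\critthm*

\begin{proof}
Deleting the components isomorphic to $K_2$ preserves the hypotheses and the deficiency. By Observation~\ref{obs:witness}, we may therefore assume that all degrees are at least two. Let $I$ be a maximum independent set. Then $|E|=\sum_{a\in I}\deg(a)+|E(G-I)|$ and $|V|=2|I|+d$. Since $x-2\le\binom{x-1}2$ for all integers $x\ge2$, Lemmas~\ref{lem:cover-edges} and~\ref{lem:one} give
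\begin{align*}
\sum_{v\in V}(\deg(v)-2)&=2\sum_{a\in I}(\deg(a)-2)+2|E(G-I)|-2d\\
&\le\frac34(d^5-d^3)+d^2-d\le d^5.
\end{align*}
Each term on the left is nonnegative, and each vertex of degree at least three contributes at least one.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

As in~\cite{DL,LSW}, we reduce to $\alpha$-critical graphs. Lemma~\ref{lem:one} controls the vertices of degree at least three. For those of degree two, we adapt an observation from~\cite{LSW}: stability forbids long paths of such vertices.

\begin{lemma}\label{lem:alpha}
Let $G$ be a $(k,\ell)$-stable graph with $k\ge2\ell+3$, and let $D=d(G)-(k-2\ell-3)$. Then $D\ge2$ and $\alpha(G)\le\frac38(\ell+1)D^5$.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:DW} gives $d(G)\ge k-2\ell-1$, so $D\ge2$. We prove the bound on $\alpha(G)$ by induction on $|V(G)|+|E(G)|$, for all $k$ and $\ell$ at once. There are three reductions.

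If $k>2\ell+3$, choose a vertex $v$ outside some maximum independent set, which is possible as $d(G)>0$. Then $G-v$ is $(k-1,\ell)$-stable, with the same independence number and the same value of $D$. So the induction hypothesis applies.

If $\alpha(G-e)=\alpha(G)$ for some edge $e$, then $G-e$ is $(k,\ell)$-stable with the same value of $D$. Again the induction hypothesis applies.

Suppose that $G$ has a component $C$ with $c\le2$ vertices, and let $G'=G-V(C)$. Then $\alpha(G')=\alpha(G)-1$. Hence $\ell\ge1$, and $G'$ is $(k-c,\ell-1)$-stable with $k-c\ge2(\ell-1)+3$. Since $d(G')=d(G)-c+2$, the value of $D$ is unchanged. By induction, $\alpha(G)\le1+\frac38\ell D^5\le\frac38(\ell+1)D^5$.

We may thus assume that $k=2\ell+3$, that $D=d(G)$, and that $G$ is $\alpha$-critical with no component on at most two vertices. By Observation~\ref{obs:witness}, all degrees are at least two. Let $I$ be a maximum independent set, let $T=V(G)\setminus I$, and let $I_2$ be the set of vertices of degree two in $I$. By Lemma~\ref{lem:one},
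\[|I\setminus I_2|\le\frac38(D^5-D^3).\]

Let $F$ be the graph on $I_2\cup T$ formed by the edges of $G$ that meet $I_2$. Consider a component of $F$ that contains $s$ vertices of $I_2$. We claim that $s\le\ell$ and that the component contains exactly $s+1$ vertices of $T$. This is clear for $s=0$.

For $s\ge1$, order these $s$ vertices so that each one after the first shares a neighbor with an earlier one. Then the first $j$ of them have at most $j+1$ neighbors in total, and exactly $j+1$ by Lemma~\ref{lem:basic}(iii). Taking $j=s$ gives the number of vertices in $T$. If $s>\ell$, the first $\ell+1$ vertices form an independent set $S$ with $|N[S]|=2\ell+3=k$. Every independent set of $G-N[S]$ can be extended by $S$, so $\alpha(G-N[S])\le\alpha(G)-\ell-1$. This contradicts stability, and the claim follows.

By the claim, $F$ has exactly $|T|-|I_2|=D+|I\setminus I_2|$ components, and each contains at most $\ell+1$ vertices of $T$. As $D\ge2$, we obtain
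\[\alpha(G)\le|T|\le(\ell+1)\left(D+\frac38(D^5-D^3)\right)\le\frac38(\ell+1)D^5.\qedhere\]
\end{proof}

It remains to express $D$ in terms of $q$.

\mainthm*

\begin{proof}
Let $n=|V(G)|$, and define $D$ as in Lemma~\ref{lem:alpha}. Since $\alpha(G)\ge(n-k)/2+\ell-q$, we have $d(G)\le k-2\ell+2q$. Hence $2\le D\le2q+3$, and
\[n-(k-2\ell-3)=D+2\alpha(G)\le D+\frac34(\ell+1)D^5\le(\ell+1)(2q+3)^5.\qedhere\]
\end{proof}

\section{Proofs of Theorem~\ref{thm:simplex} and Theorem~\ref{thm:superquadratic}}\label{sec:constructions}

Both constructions attach a complete multipartite graph to a bipartite graph that is a union of matchings.

\begin{proof}[Proof of Theorem~\ref{thm:simplex}]
Let $t\ge1$, and let $e_0,\dots,e_r$ be the unit vectors of $\mathbb Z^{r+1}$. Let $I$ be the set of nonnegative integer vectors with coordinate sum $t$, and let
\[T=\{a-e_i:\ a\in I,\ 0\le i\le r\}.\]
Then $T$ is the disjoint union of the set $Y$ of its nonnegative members and the sets $Z_i=\{b\in T:b_i=-1\}$. Define $G$ on $I\cup T$ by joining each $a\in I$ to $a-e_0,\dots,a-e_r$, and adding all edges between $Z_i$ and $Z_j$ for $i\ne j$.

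An independent set meets at most one of the sets $Z_i$, so it lies in $I\cup Y\cup Z_i$ for some $i$. The map $a\mapsto a-e_i$ gives a perfect matching between $I$ and $Y\cup Z_i$. Therefore
\[\alpha(G)=|I|=\binom{t+r}{r}\qquad\text{and}\qquad d(G)=r|Z_0|=r\binom{t+r-1}{r-1}.\]
In particular, $n=|V(G)|\ge2(r+1)\ge k$ and $d(G)=O_k(n^{1-1/r})$.

Let $S$ be a set of $k$ vertices. We must find a maximum independent set that avoids $S$. Say that a pair $(a,b)\in(S\cap I)\times(S\cap T)$ \emph{excludes} the index $i$ if $b_j\ge a_j$ for all $j\ne i$. No pair excludes two indices, because $b$ has a smaller coordinate sum than $a$. There are at most $\lfloor k^2/4\rfloor=r$ pairs, so some index $i$ is not excluded. Put
\[U=\{u\in I:\ \text{there is }a\in S\cap I\text{ with }u_j\ge a_j\text{ for all }j\ne i\}\]
and $J=(I\setminus U)\cup\{u-e_i:u\in U\}$. Then $|J|=|I|$.

For $u\in U$, every neighbor of $u-e_i$ in $I$ has the form $u-e_i+e_j$, and so lies in $U$. Also $J\cap T\subseteq Y\cup Z_i$. Hence $J$ is independent. It avoids $S\cap I$ because $S\cap I\subseteq U$. It avoids $S\cap T$ because $i$ is not excluded. Thus $G$ is $(k,0)$-stable.
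\end{proof}

For the second construction, define an \emph{$m$-frame} to be a connected bipartite graph with parts $X$ and $Y$, together with a proper edge-coloring by $\mathbb Z_3$, such that:
\begin{enumerate}[(a)]
\item $|X|=|Y|+m$, and every vertex of $Y$ has degree three;
\item for each $i\in\mathbb Z_3$, the orientation $O_i$ is acyclic, where $O_i$ directs the edges of color $i$ from $X$ to $Y$ and all other edges from $Y$ to $X$.
\end{enumerate}
By (a), exactly $m$ vertices meet no edge of color $i$, and they all lie in $X$. We call them the \emph{$i$-ports}.

Frames are a bipartite version of the non-reroutable networks studied by Xu, Shang and Han~\cite{XSH}. Their example with two systems of three paths and four mergings suggested the base case of the next lemma.

\begin{lemma}\label{lem:frame}
For every $h\ge1$, there is a $3^h$-frame on $11^h$ vertices.
\end{lemma}

\begin{proof}
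Let $\Gamma$ have parts $X_\Gamma=\{c\}\cup\{a_i,p_i:i\in\mathbb Z_3\}$ and $Y_\Gamma=\{b\}\cup\{y_i:i\in\mathbb Z_3\}$. For each $i$, it has the edges $cy_i$, $y_ia_i$, $y_ip_i$ and $a_ib$, with colors $i$, $i+1$, $i+2$ and $i+2$, respectively. This graph is connected, the coloring is proper, and (a) holds with $m=3$.

A directed cycle in one of the three orientations would have a monochromatic perfect matching. The only cycles of $\Gamma$ are the hexagons $cy_ia_iba_jy_j$ with $i\ne j$. One perfect matching of such a hexagon contains $cy_i$ and $a_ib$, and the other contains $cy_j$ and $a_jb$. Neither is monochromatic, so $\Gamma$ is a $3$-frame on $11$ vertices.

Now let $H$ be an $m$-frame with parts $X$ and $Y$. Replace each vertex $v$ by a copy $\Gamma_v$ of $\Gamma$. For each edge $uv$ of color $i$, join the three $i$-ports of $\Gamma_u$ to those of $\Gamma_v$ by a matching of color $i$. The resulting graph $H'$ is connected and properly colored. Let $X'$ consist of the copies of $X_\Gamma$ for $v\in X$ and the copies of $Y_\Gamma$ for $v\in Y$, and let $Y'$ consist of the remaining vertices. This is a bipartition of $H'$ with $|X'|-|Y'|=3m$. Every vertex of $Y$ meets all three colors, so every vertex of $Y'$ has degree three.

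On each copy $\Gamma_v$, the orientation $O_i$ of $H'$ is the orientation $O_i$ of $\Gamma$ or its reverse. The edges between two copies are directed like the corresponding edge in the orientation $O_i$ of $H$. So a directed cycle can neither stay in one copy nor visit several copies. Hence $H'$ is a $3m$-frame on $11|V(H)|$ vertices, and the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:superquadratic}]
Let $m=3^h$, and let $H$ be an $m$-frame on $11^h$ vertices with parts $X$ and $Y$. For each $i\in\mathbb Z_3$, add a set $Z_i$ of $m$ new vertices, and match it to the $i$-ports by edges of color $i$. Then add all edges between $Z_i$ and $Z_j$ for $i\ne j$, leaving them uncolored. Call the resulting graph $G$, and let $G_i=G[V(H)\cup Z_i]$.

The graph $G_i$ is bipartite, and the edges of color $i$ form a perfect matching $M_i$ of it. Every independent set of $G$ lies in some $G_i$. Hence $\alpha(G)=|X|$ and $d(G)=2m$.

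The vertices of $Z_i$ have degree one in $G_i$, so an $M_i$-alternating cycle of $G_i$ would lie in $H$ and be directed in $O_i$. Thus $M_i$ is the only perfect matching of $G_i$. For $e\in M_i$, K\H{o}nig's theorem now gives $\alpha(G-e)\ge\alpha(G_i-e)>|X|$.

Let $G'$ be an edge-minimal spanning subgraph of $G$ with $\alpha(G')=|X|$. It is $\alpha$-critical with deficiency $2m$, and it contains every colored edge by the previous paragraph. So $G'$ is connected, and all $11^h$ vertices of $H$ have degree three in it.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

The factor $\ell+1$ in Theorem~\ref{thm:main} cannot be replaced by an additive term $C\ell$ with $C$ an absolute constant. For $\ell\ge1$, take $2q+3$ disjoint cycles of length $2\ell+1$. Deleting $s\ge1$ vertices from one cycle lowers its independence number by at most $(s-1)/2$. A set of $2\ell+3$ vertices meets at least two cycles, so its deletion lowers the independence number by at most $\lfloor(2\ell+1)/2\rfloor=\ell$. This graph is therefore $(2\ell+3,\ell)$-stable. It is $q$-tight and has $(2\ell+1)(2q+3)$ vertices.

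The optimal exponents remain unknown. The best exponent in Theorem~\ref{thm:critical} lies between $\log_3 11$ and $5$. The best exponent in Theorem~\ref{thm:main} lies between $2$ and $5$, and the question of Liu, Song and Wang asks for a quadratic bound when $k\ge3\ell+3$. We do not claim that the graphs of Theorem~\ref{thm:superquadratic} are $(3,0)$-stable, so they do not answer that question. They do show that a positive answer cannot come from a quadratic version of Theorem~\ref{thm:critical}.

Finally, Theorem~\ref{thm:simplex} shows that the dependence on $q$ is superlinear for every fixed $k\ge3$. We ask whether the best exponent for $(k,0)$-stable graphs tends to $1$ as $k$ grows.

\begin{thebibliography}{99}

\bibitem{Alon} N. Alon, Hitting all maximum independent sets, arXiv:2103.05998.

\bibitem{DFJ} J.-P. Doignon, S. Fiorini and G. Joret, Weighted graphs defining facets: a connection between stable set and linear ordering polytopes, \emph{Discrete Optim.} 6 (2009), 1--9.

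\bibitem{DL} D. Dong and S. Luo, Structure of tight $(k,0)$-stable graphs, \emph{Electron. J. Combin.} 32(4) (2025), P4.45.

\bibitem{DW} Z. Dong and Z. Wu, On the stability of the graph independence number, \emph{SIAM J. Discrete Math.} 36 (2022), 229--240.

\bibitem{KW} S. Kratsch and M. Wahlstr\"om, Representative sets and irrelevant vertices: new tools for kernelization, \emph{J. ACM} 67 (2020), Article 16.

\bibitem{LSW} X. Liu, Z.-X. Song and Z. Wang, On tight $(k,\ell)$-stable graphs, \emph{J. Graph Theory} 110 (2025), 193--199. Statements are quoted from arXiv:2404.01639.

\bibitem{Lov77} L. Lov\'asz, Flats in matroids and geometric graphs, in \emph{Combinatorial Surveys}, Academic Press, 1977, 45--86.

\bibitem{Lov78} L. Lov\'asz, Some finite basis theorems on graph theory, in \emph{Combinatorics} (Keszthely, 1976), Colloq. Math. Soc. J\'anos Bolyai 18, North-Holland, 1978, 717--729.

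\bibitem{Lov19} L. Lov\'asz, \emph{Graphs and Geometry}, Amer. Math. Soc. Colloq. Publ. 65, 2019.

\bibitem{Sur} L. Sur\'anyi, On line critical graphs, in \emph{Infinite and Finite Sets} (Keszthely, 1973), Colloq. Math. Soc. J\'anos Bolyai 10, North-Holland, 1975, 1411--1444.

\bibitem{XSH} L. Xu, W. Shang and G. Han, A graph theoretical approach to network encoding complexity, arXiv:1202.0747.

\bibitem{XYG} Y. Xu, W. Yang and X. Guan, A characterization of tight $(k,0)$-stable graphs, arXiv:2608.17945.

\end{thebibliography}

\end{document}
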